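\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\setenumerate{label=\rm(\roman*)}

\begin{document}
\title{On even circuits and echidnas in dense matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B35}

\begin{abstract}
We consider the small restrictions that are forced in a dense matroid omitting a uniform minor.
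We show that a simple rank-$n$ matroid with no $U_{2,\ell+2}$-minor and no circuit of size $2k$ has $O(q^{n/k})$ elements, where $q$ is the largest prime power not exceeding $\ell$. This answers a question of Frederickson and Yepremyan.
Our main result extends this to every minor-closed class that omits a uniform matroid. Suppose that each rank-$n$ member of the class can be covered by $O(q^n)$ sets of rank at most $a$. Then a member that needs a large multiple of $q^{n/k}$ such sets has many disjoint $k$-element sets, any $t$ of which form a circuit, for some $t$ with $2\le t\le a+1$.
Finally, we give constructions showing that, for $q=2$, neither the exponent nor the bound on $t$ can be reduced.
\end{abstract}

\maketitle

\section{Introduction}

For integers $k\ge2$ and $p\ge t\ge2$, a \emph{$(t,k)$-echidna of order $p$} in a matroid is a collection of $p$ pairwise disjoint $k$-element sets, called \emph{spines}, such that any $t$ spines together form a circuit, and the union of all the spines has rank $p(k-1)+t-1$.
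For example, internally disjoint paths of length $k$ between two vertices of a graph form a $(2,k)$-echidna.
When $k=2$, these are, apart from the rank condition, the $t$-echidnas of Brettell, Campbell, Chun, Grace and Whittle~\cite{spikes}, who found them in matroids with many small circuits and cocircuits.

We show that echidnas are also forced by density alone.
By the Hamming bound, a rank-$n$ $\GF(q)$-representable matroid of girth greater than $2k$ has $O(q^{n/k})$ elements.
Frederickson and Yepremyan~\cite[Corollary~1.23]{fy} proved the same bound for simple $\GF(q)$-representable matroids with no circuit of size exactly $2k$, an analogue of the even cycle theorem of Bondy and Simonovits~\cite{bs}.
They then asked whether, for each integer $q\ge2$, the bound holds for all simple matroids with no $U_{2,q+2}$-minor and no $2k$-element circuit~\cite[Question~8.5]{fy}.
The best earlier bound that we know of for such matroids is $o(q^n)$, which follows from the density Hales--Jewett theorem of Geelen and Nelson~\cite{dhj}.
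We answer the question, with a smaller base when the length of the line permits it, and with as many circuits as in a random restriction of a projective geometry.

\begin{theorem}\label{evenintro}
Let $k,\ell\ge2$ be integers, and let $q$ be the largest prime power not exceeding $\ell$.
There exist $C,c>0$ such that every simple rank-$n$ matroid with no $U_{2,\ell+2}$-minor and with $m\ge Cq^{n/k}$ elements has at least $cm^{2k}/q^n$ circuits of size $2k$.
\end{theorem}

If we exclude a uniform matroid of higher rank, then long lines can occur, and $2k$-element circuits are no longer forced at this density (see Section~\ref{sec:con}).
The usual measure of density in this setting is $\tau_a(M)$, the least number of sets of rank at most $a$ that cover $E(M)$.
By work of Geelen and Nelson~\cite{gn} and Nelson~\cite{nelson}, each minor-closed class that omits some $U_{a+1,b}$ satisfies $\tau_a(N)=O(q^{r(N)})$ for some $q$.
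Our main result is as follows.

\begin{theorem}\label{mainthm}
Let $a\ge1$, $k\ge2$, $q\ge2$ and $p\ge a+1$ be integers, and let $\cN$ be a minor-closed class in which $\tau_a(N)=O(q^{r(N)})$.
There exists $C$ such that every $M\in\cN$ with $\tau_a(M)\ge Cq^{r(M)/k}$ has a $(t,k)$-echidna of order $p$, for some $t$ with $2\le t\le a+1$.
\end{theorem}

\noindent
For $\GF(q)$-representable matroids, where $t=2$, this is indicated in~\cite{fy}; see also Ge~\cite{ge} for $k=2$.
One consequence is a Hamming bound for every class that omits a uniform matroid.

\begin{corollary}\label{girth}
With $\cN$ as in Theorem~\ref{mainthm}, every rank-$n$ matroid in $\cN$ of girth greater than $(a+1)k$ has $O(q^{n/k})$ elements.
\end{corollary}

When $q=2$, the exponent $1/k$ and the bound $t\le a+1$ in Theorem~\ref{mainthm} are best possible.
For every prime power $q$, the exponent in Corollary~\ref{girth} cannot be reduced by a factor of more than $(a+1)/a$; we do not know its exact value in general.
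Our constants are very large, and we have not tried to improve them.

The arguments over finite fields compare sums of $k$ vectors, and a general matroid has no sums.
Our substitute comes from~\cite{spikes}.
There, sunflowers, circuit elimination and Ramsey's Theorem are used to extract an echidna, and the spines of an echidna are treated as passing through a common ``tip''.
We group $k$-tuples of elements according to the tip that they would share.
When the contraction of one element is undone, a tip splits into at most $q$ tips, unless the tips can be realised on a $(q+2)$-point line in a minor.
This costs a factor of $q$ for each unit of rank, which is what the Hamming bound requires.
Degenerate tuples are handled by the Cauchy--Schwarz inequality, in the spirit of Ruzsa~\cite{ruzsa} and Janzer~\cite{janzer}.
To bound the number of times that a $(q+2)$-point line can intervene, we adapt the stacks of~\cite{dhj,nelson}.

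The paper is organised as follows.
Section~\ref{sec:tuples} contains a sunflower lemma for tuples and its counting consequences.
In Section~\ref{sec:bundles}, we use echidnas to control the effect of a single contraction.
Section~\ref{sec:stacks} deals with stacks.
The results stated above are proved in Section~\ref{sec:main}, and the constructions are given in Section~\ref{sec:con}.

\section{Preliminaries}

Undefined terms are as in Oxley~\cite{oxley}, and $[n]=\{1,\dotsc,n\}$.
We write $r(X\mid A)=r(X\cup A)-r(A)$ and $\sqcap(X,Y)=r(X)-r(X\mid Y)$.
The function $\sqcap$ is symmetric and non-decreasing in each argument.
If $\sqcap(X,Y)=0$, then $X$ and $Y$ are \emph{skew}, and contracting $Y$ does not change the restriction to $X$.
It is convenient to keep the elements of $A$ in $N/A$, as loops.
A property holds \emph{over $A$} if it holds in $N/A$.
The \emph{codimension} of a flat $F$ of $N$ is $r(N)-r(F)$.

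We use the following results.

\begin{theorem}[Kung~\cite{kung}]\label{kung}
If $\ell\ge2$, then a rank-$n$ matroid with no $U_{2,\ell+2}$-minor has at most $(\ell^n-1)/(\ell-1)$ points.
\end{theorem}

\begin{theorem}[Geelen and Nelson~\cite{gn}, Nelson~\cite{nelson}]\label{growth}
Let $a\ge1$, and let $\cN$ be a minor-closed class that does not contain all rank-$(a+1)$ uniform matroids. There is a constant $c$ such that either
\begin{enumerate}
\item $\tau_a(N)\le r(N)^c$ for all $N\in\cN$ of positive rank, or
\item for some prime power $q_0$, the class $\cN$ contains all $\GF(q_0)$-representable matroids, and $\tau_a(N)\le cq_0^{r(N)}$ for all $N\in\cN$.
\end{enumerate}
\end{theorem}

We also use the Caro--Wei inequality (see~\cite{as}): every graph has a stable set of size at least $\sum_v 1/(\deg(v)+1)$.

Until the end of Section~\ref{sec:main}, we fix integers $a,\alpha\ge1$ and $k,q\ge2$.
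Let $\cM$ be the class of matroids all of whose minors $N$ satisfy $\tau_a(N)\le\alpha q^{r(N)}$.
It is closed under adding loops, and it suffices to prove Theorem~\ref{mainthm} for $\cM$.
Put
\[
b=a\alpha q^{a+1}+1,\qquad L=(a+b)k,\qquad \kappa(\rho)=\alpha b^aq^\rho .
\]
Then $U_{a+1,b}\notin\cM$ and $b\ge q+2$.
The notations $f\lesssim g$ and $f=O(g)$ allow a constant depending on $a,\alpha,k,q$, and on any subscripts shown.

\begin{definition}
A matroid $N\in\cM$ is \emph{tame} if no restriction of $N$ of rank at most $L$ has a $U_{2,b}$-minor.
It is \emph{clean} if no restriction of rank at most $L+1$ has a $U_{2,q+2}$-minor.
\end{definition}

If $N$ is clean, then $N$ and $N/e$ are tame for each element $e$.
If $a=1$, then every member of $\cM$ is tame.
By Theorem~\ref{kung}, a matroid of rank at most $a$ with no $U_{2,b}$-minor has fewer than $b^a$ points.
Hence, if $N$ is simple and tame, then
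\begin{equation}\label{flatsize}
|X|\le\kappa(r(X))\quad\text{for all }X\subseteq E(N).
\end{equation}

\section{Cyclic tuples in tame matroids}\label{sec:tuples}

In this section, we count dependent tuples. The aim is Lemma~\ref{degenerate}, which shows that when a tame matroid has many cyclic $2k$-tuples, most of them are circuits.

An \emph{$s$-tuple} is a sequence of $s$ elements, with repetition allowed. We write $XY$ for the concatenation of $X$ and $Y$, and identify a tuple with its set of entries when taking ranks and closures.
The \emph{nullity} of an $s$-tuple $X$ over $A$ is $\nu(X\mid A)=s-r(X\mid A)$, and $X$ is \emph{independent} over $A$ if this is zero.
We say that $X$ is \emph{cyclic} over $A$ if each entry is spanned by $A$ together with the entries in the other positions.
A non-empty tuple that is cyclic over $A$ is a \emph{circuit} over $A$ if its nullity is one, and is \emph{degenerate} over $A$ otherwise.
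We omit $A$ when it is empty.

Enlarging $A$ preserves cyclicity and does not decrease nullity.
Proper subtuples of a circuit are independent.
If $XY$ is cyclic over $A$, then $Y$ is cyclic over $A\cup X$.
Tuples $Y_1,\dotsc,Y_p$ are \emph{skew over $A$} if $r(Y_1\dotsm Y_p\mid A)=\sum_i r(Y_i\mid A)$.

We begin with a form of circuit elimination that holds in any matroid.

\begin{lemma}\label{elim}
If $XZ$ and $YZ$ are cyclic, and $\nu(Z\mid X\cup Y)\le1$, then $XY$ is cyclic.
\end{lemma}

\begin{proof}
Let $Z^-$ be obtained from $Z$ by removing its last entry $z$.
As $Z$ is a circuit over $X\cup Y$, the tuple $Z^-$ is independent over $X\cup Y$.
Let $x$ be an entry of $X$, and let $X^-$ consist of the other entries.
Then $x\in\cl(X^-\cup Z)$ and $z\in\cl(Y\cup Z^-)$, so $x\in\cl(X^-\cup Y\cup Z^-)$.
Since $Z^-$ is skew to $X\cup Y$, it follows that $x\in\cl(X^-\cup Y)$.
The same applies to the entries of $Y$.
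\end{proof}

The next lemma says, informally, that a set of small rank contains few tips.

\begin{lemma}\label{tips}
Let $N$ be tame, let $r(A)\le\rho$, and let $1\le\nu\le s\le k$.
Suppose that $Y_1,\dotsc,Y_p$ are $s$-tuples that are skew over $A$, each of which is cyclic of nullity $\nu$ over $A$.
Then $[p]$ has a partition into at most $\kappa(\rho)^\nu$ classes such that $Y_iY_j$ is cyclic of nullity at least $\nu$ whenever $i$ and $j$ are distinct members of one class.
\end{lemma}

\begin{proof}
Split $Y_i$ into a basis $B_i$ of $Y_i$ over $A$ and a $\nu$-tuple $T_i$.
Let $B=\bigcup_iB_i$ and $T=\bigcup_iT_i$.
By skewness, for each $I\subseteq[p]$,
\begin{equation}\label{skewness}
\textstyle\bigcup_{l\notin I}B_l\text{ is independent over }A\cup\bigcup_{i\in I}Y_i .
\end{equation}

In $N/B$, the set $T$ is spanned by $A$, so it is covered by at most $\alpha q^\rho$ sets of rank at most $a$.
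Suppose that the restriction of $N/B$ to one of these sets has a $U_{2,b}$-minor.
This minor is obtained using at most $a+b$ elements of $T$, and these lie in $\bigcup_{i\in I}Y_i$ for some $I$ with $|I|\le a+b$.
By \eqref{skewness}, the restriction of $N$ to $\bigcup_{i\in I}Y_i$ has a $U_{2,b}$-minor, contradicting tameness.
Thus $(N/B)|T$ has at most $\kappa(\rho)$ parallel classes, counting the loops as one class.

Put $i$ and $j$ in the same class if corresponding entries of $T_i$ and $T_j$ lie in the same parallel class.
For such $i\ne j$, it follows from \eqref{skewness} that
\[
T_i\subseteq\cl(B_i\cup Y_j)\quad\text{and}\quad T_j\subseteq\cl(B_j\cup Y_i).
\]
So $Y_iY_j$ has nullity at least $\nu$, and each entry of $T_i$ or $T_j$ is spanned by the other entries of $Y_iY_j$.
Now let $x\in B_i$.
As $Y_i$ is cyclic over $A$, some entry $y$ of $T_i$ lies outside $\cl(A\cup(B_i-x))$.
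By skewness, $y\notin\cl((B_i-x)\cup Y_j)$.
But $y\in\cl(B_i\cup Y_j)$, so $x\in\cl((B_i-x)\cup Y_j\cup\{y\})$.
By symmetry, $Y_iY_j$ is cyclic.
\end{proof}

We now remove the skewness hypothesis by a sunflower argument, in which $A$ plays the part of the kernel (compare \cite[Sections 2 and 3]{spikes}).

\begin{lemma}\label{sunflower}
Let $N$ be tame, let $r(A)\le\rho$, and let $1\le\nu\le s\le k$.
Let $\cY$ be a set of $s$-tuples, each cyclic of nullity at least $\nu$ over $A$.
For $Y\in\cY$, let $d(Y)$ be the number of $Y'\in\cY$ for which $YY'$ is cyclic of nullity at least $\nu$.
Then
\[
\sum_{Y\in\cY}\frac1{d(Y)}\lesssim_\rho1
\qquad\text{and}\qquad
|\cY|^2\lesssim_\rho\sum_{Y\in\cY}d(Y).
\]
\end{lemma}

\begin{proof}
Each $Y$ is counted by $d(Y)$, since $YY$ is cyclic of nullity at least $s$.
The second inequality follows from the first by Cauchy--Schwarz.
For the first, by the Caro--Wei inequality, it suffices to bound $|\cY|$ when there are no distinct $Y,Y'\in\cY$ with $YY'$ cyclic of nullity at least $\nu$.

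Define $P_{s+1}(\rho)=0$ and $P_\nu(\rho)=p+P_{\nu+1}(\rho+pk)$, where $p=\kappa(\rho)^\nu$.
We show that $|\cY|\le P_\nu(\rho)$ by downward induction on $\nu$, noting that no $s$-tuple has nullity $s+1$.
Among the members of $\cY$ of nullity exactly $\nu$ over $A$, choose a maximal collection $\cY_0$ that is skew over $A$.
By Lemma~\ref{tips}, $|\cY_0|\le p$.
Let $A'$ be the union of $A$ and the members of $\cY_0$, so $r(A')\le\rho+pk$.
By maximality, each member of $\cY-\cY_0$ has nullity at least $\nu+1$ over $A'$.
Hence $|\cY-\cY_0|\le P_{\nu+1}(\rho+pk)$, as required.
\end{proof}

Let $z_s(N)$ be the number of cyclic $s$-tuples of $N$, and let $z(N)=z_{2k}(N)$.
Write $z(N)=c(N)+D(N)$, where $c(N)$ counts the $2k$-tuples that are circuits, and $D(N)$ those that are degenerate.
Since $XX$ is always cyclic, $z(N)\ge|E(N)|^k$.

\begin{lemma}\label{cs}
If $N$ is tame, $r(A)\le\rho$, and $s,s'\in[k]$, then
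\[
z_{s+s'}(N/A)^2\lesssim_\rho z_{2s}(N)\,z_{2s'}(N).
\]
In particular, $z(N/A)\lesssim_\rho z(N)$.
\end{lemma}

\begin{proof}
For a tuple $X$, let $d(X)$ be the number of tuples $X'$ of the same length such that $XX'$ is cyclic in $N$.
Let $\mathcal P$ be the set of pairs $(X,Y)$, of lengths $s$ and $s'$, such that $XY$ is cyclic over $A$.
For fixed $X$, each $Y$ with $(X,Y)\in\mathcal P$ is cyclic over $A\cup X$.
So, by Lemma~\ref{sunflower} with $\nu=1$,
\[
\sum_{(X,Y)\in\mathcal P}\frac{d(X)}{d(Y)}\lesssim_\rho\sum_Xd(X)=z_{2s}(N).
\]
Likewise, $\sum_{\mathcal P}d(Y)/d(X)\lesssim_\rho z_{2s'}(N)$.
By Cauchy--Schwarz, $|\mathcal P|^2$ is at most the product of these two sums.
\end{proof}

\begin{lemma}\label{degenerate}
Let $N$ be a non-empty simple tame matroid with at most $m$ elements, and suppose that $z(N)\le m^k\theta^{2k-2}$, where $\theta\ge1$. Then
\begin{enumerate}
\item $z_3(N)\lesssim m^{3/2}\theta$, and
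\item $D(N/A)\lesssim m^k\theta^{2k-4}$ whenever $r(A)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{flatsize}, $z(N)\lesssim m^{2k-1}$.
Both conclusions become stronger as $\theta$ decreases, so we may assume that $\theta\lesssim m^{1/2}$.

For $j\in[k]$, let $y_j=z_{2j}(N)/(m^j\theta^{2j-2})$.
Then $y_1\le1$, as $N$ is simple, and $y_k\le1$.
By Lemma~\ref{cs}, there is a constant $K\ge1$ with $y_j\le K(y_{j-1}y_{j+1})^{1/2}$ for $1<j<k$.
So $\log y_j-(j-1)(k-j)\log K$ is convex in $j$, and therefore non-positive.
Thus each $y_j\lesssim1$.

It follows that, whenever $r(A')\le2k$ and $s\in[2k]$,
\begin{equation}\label{zs}
z_s(N/A')\lesssim m^{s/2}\theta^{s-2}.
\end{equation}
For $s\ge2$, this is Lemma~\ref{cs} with lengths $\lfloor s/2\rfloor$ and $\lceil s/2\rceil$.
For $s=1$, it holds because $|\cl(A')|\lesssim1$ and $\theta\lesssim m^{1/2}$.
In particular, (i) holds.

A $2k$-tuple that is degenerate over $A$ has a subtuple $S$, of some length $s\in[2k-1]$, that is a circuit over $A$.
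The remaining entries are cyclic over $A\cup S$.
Applying \eqref{zs} to both parts gives
\[
D(N/A)\lesssim\sum_{s=1}^{2k-1}m^{s/2}\theta^{s-2}\cdot m^{k-s/2}\theta^{2k-s-2}\lesssim m^k\theta^{2k-4}.\qedhere
\]
\end{proof}

\section{Echidnas and bundles}\label{sec:bundles}

In this section, we prove, as Lemma~\ref{lift}, that contracting an element of a clean matroid multiplies $z$ by at most $q$, up to an error governed by the degenerate tuples.
Here an \emph{echidna} of order $p\ge1$ is a sequence $(Z_1,\dotsc,Z_p)$ of independent $k$-tuples such that $Z_iZ_j$ is a circuit for all $i\ne j$, and $r(Z_1\dotsm Z_p)=p(k-1)+1$.
For $p\ge2$, this is a $(2,k)$-echidna with ordered spines.

\begin{lemma}\label{inechidna}
Let $N$ be tame, and let $p\ge2$.
Among the pairs $(X,Y)$ of $k$-tuples such that $XY$ is a circuit, all but $O_p(D(N))$ consist of two spines of an echidna of order $p$.
\end{lemma}

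\begin{proof}
Call the remaining pairs \emph{bad}; this is a symmetric relation.
Fix $X$, and let $\cY$ be the set of all $Y$ with $(X,Y)$ bad.
Each member of $\cY$ is a circuit over $X$.
Choose a maximal collection $\cY_0\subseteq\cY$ that is skew over $X$.

Suppose that $|\cY_0|>p\kappa(k)$.
By Lemma~\ref{tips}, there are $Y_1,\dotsc,Y_{p-1}\in\cY_0$ with $Y_iY_j$ cyclic for all $i\ne j$.
The nullity of $Y_iY_j$ is at most $\nu(Y_j\mid X\cup Y_i)=1$.
So $(X,Y_1,\dotsc,Y_{p-1})$ is an echidna, a contradiction.
Hence the union of $X$ and the members of $\cY_0$ has rank $O_p(1)$, and, by maximality and as $k\ge2$, every member of $\cY$ is degenerate over this union.

Let $\delta(Y)$ be the number of $k$-tuples $Y'$ with $YY'$ degenerate.
By Lemma~\ref{sunflower} with $\nu=2$, we have $\sum_{Y\in\cY}1/\delta(Y)\lesssim_p1$.
Since $x+1/x\ge2$ for $x>0$, symmetry shows that the number of bad pairs is at most
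\[
\sum_{(X,Y)\text{ bad}}\frac{\delta(X)}{\delta(Y)}\lesssim_p\sum_X\delta(X)=D(N).\qedhere
\]
\end{proof}

The next definition captures the set of all tuples through one tip. Let $w=k(\kappa(k)+1)^2$.

\begin{definition}
A \emph{clique} is a set $\cB$ of independent $k$-tuples such that $XY$ is cyclic for all $X,Y\in\cB$.
A \emph{bundle} is a maximal clique $\cB$ such that, for each set $A$ with $|A|\le w$, some $Z\in\cB$ has $\nu(Z\mid A)\le1$.
\end{definition}

\begin{lemma}\label{bundles}
Let $N$ be tame.
\begin{enumerate}
\item If $X$ and $Y$ are $k$-tuples and $XY$ is a circuit, then at most one bundle contains both $X$ and $Y$.
\item Each $k$-tuple is in at most $\kappa(k)$ bundles.
\item $c(N)\le\sum_{\cB}|\cB|^2+O(D(N))$, where the sum is over all bundles.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\cB$ and $\cB'$ are distinct bundles, then, by maximality, there are \emph{witnesses} $U\in\cB$ and $U'\in\cB'$ such that $UU'$ is not cyclic.

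\begin{sublemma}\label{witness}
If $Z\in\cB$ and $Z'\in\cB'$ satisfy $\nu(Z\mid U\cup U')\le1$ and $\nu(Z'\mid U'\cup Z)\le1$, then $ZZ'$ is not cyclic.
\end{sublemma}

\begin{proof}
Otherwise, Lemma~\ref{elim} applied to $ZZ'$ and $U'Z'$ shows that $ZU'$ is cyclic.
Applied to $UZ$ and $U'Z$, it then shows that $UU'$ is cyclic.
\end{proof}

For (i), suppose that $X,Y\in\cB\cap\cB'$, where $\cB\ne\cB'$.
As $w\ge5k$, we can choose $Z\in\cB$ of nullity at most one over $A=X\cup Y\cup U\cup U'$, and then $Z'\in\cB'$ of nullity at most one over $A\cup Z$.
Then $r(XYZZ')\ge4k-3$.
Both $Z$ and $Z'$ are cyclic over $Y$, so $r(YZZ')\le3k-2$.
Hence $\nu(X\mid Z\cup Z')\le\nu(X\mid Y\cup Z\cup Z')\le1$.
By Lemma~\ref{elim}, $ZZ'$ is cyclic, contradicting \ref{witness}.

For (ii), suppose that $X$ lies in distinct bundles $\cB_1,\dotsc,\cB_p$, where $p=\kappa(k)+1$.
Let $A$ be the union of $X$ and a pair of witnesses for each two of these bundles.
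As $w=kp^2$, we can successively choose $Z_i\in\cB_i$ of nullity at most one over $A\cup Z_1\cup\dotsb\cup Z_{i-1}$.
The $Z_i$ are circuits over $X$, and are skew over $X$.
By Lemma~\ref{tips}, some $Z_iZ_j$ with $i<j$ is cyclic, again contradicting \ref{witness}.

For (iii), let $(Z_1,\dotsc,Z_p)$ be an echidna of order $p=w+2$. Its spines form a clique. If $|A|\le w$, then
\[
\sum_{i=2}^p r(Z_i\mid A\cup Z_1\cup\dotsb\cup Z_{i-1})\ge(p-1)(k-1)-w>(p-1)(k-2),
\]
so some spine has nullity at most one over $A$.
Thus any maximal clique containing the spines is a bundle, and (iii) follows from Lemma~\ref{inechidna}.
\end{proof}

\begin{lemma}\label{lift}
If $N$ is clean and $e$ is a non-loop element of $N$, then
\[
\sqrt{z(N/e)}\le\sqrt{q\,z(N)}+O\big(\sqrt{D(N/e)}\big).
\]
\end{lemma}

\begin{proof}
Let $N'=N/e$, which is tame.
Note that a circuit of $N'$ that is dependent in $N$ is a circuit of $N$, as its proper subtuples are independent in both matroids.
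Fix a bundle $\cB$ of $N'$.
Among the echidnas $(Z_1,\dotsc,Z_p)$ of $N'$ with spines in $\cB$ such that $Z_iZ_j$ is independent in $N$ for all $i\ne j$, choose one of maximum order.

\begin{sublemma}\label{atmostq}
$p\le q$.
\end{sublemma}

\begin{proof}
Otherwise, consider the first $q+1$ spines.
Let $x_i$ be the last entry of $Z_i$, let $Z_i^-=Z_i-x_i$, and let $K=\bigcup_{i\le q+1}Z_i^-$.
For each $i$, the set $K\cup\{x_i\}$ is a basis of $Z_1\cup\dotsb\cup Z_{q+1}$ in $N'$.
So, in $N/K$, the set $\{e,x_1,\dotsc,x_{q+1}\}$ has rank two, and each $\{e,x_i\}$ is independent.
For $i\ne j$, the set $Z_i\cup Z_j$ is independent in $N$, and the union of the other $Z_l^-$ is independent over $Z_i\cup Z_j\cup\{e\}$.
So $\{x_i,x_j\}$ is independent in $N/K$.
Thus a restriction of $N$ of rank at most $(q+1)k+1\le L$ has a $U_{2,q+2}$-minor, a contradiction.
\end{proof}

Let $u(\cB)$ be the largest number of members of $\cB$ that are degenerate, in $N'$, over a single set of rank at most $(q+1)k$.

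\begin{sublemma}\label{manypairs}
At least $|\cB|^2/q-2|\cB|u(\cB)$ pairs $(Y,Y')\in\cB^2$ are such that $YY'$ is a circuit of both $N$ and $N'$.
\end{sublemma}

\begin{proof}
Let $F=Z_1\cup\dotsb\cup Z_p$.
All but at most $u(\cB)$ members $Y$ of $\cB$ are circuits over $F$ in $N'$.
For such a $Y$, the sequence $(Z_1,\dotsc,Z_p,Y)$ is an echidna of $N'$.
By the choice of $p$, some $Z_iY$ is a circuit of $N$; assign $Y$ to one such $i$.

Suppose that $Y$ and $Y'$ are assigned to the same $i$, and that $Y'$ is a circuit over $F\cup Y$ in $N'$.
Then $(Z_i,Y,Y')$ is an echidna of $N'$.
So $Z_i$ has nullity one over $Y\cup Y'$ in $N'$, and hence nullity at most one over this set in $N$.
By Lemma~\ref{elim}, $YY'$ is cyclic in $N$, so it is a circuit of both matroids.
By \ref{atmostq} and convexity, the number of such pairs is at least $(|\cB|-u(\cB))^2/q-|\cB|u(\cB)$.
As $q\ge2$, the claim follows.
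\end{proof}

By Lemma~\ref{sunflower} with $\nu=2$, the number of pairs in $\cB^2$ whose concatenation is degenerate in $N'$ is $\gtrsim u(\cB)^2$.
So Lemma~\ref{bundles}(ii) gives $\sum_\cB u(\cB)^2\lesssim D(N')$.
Let $\sigma=\sum_\cB|\cB|^2$.
By Lemma~\ref{bundles}(i), no pair is counted in \ref{manypairs} for two different bundles.
Summing, and using Cauchy--Schwarz, we get
\[
\sigma\le q\,c(N)+O\big(\sqrt{\sigma D(N')}\big),
\]
whence $\sqrt\sigma\le\sqrt{q\,c(N)}+O(\sqrt{D(N')})$.
Finally, $z(N')\le\sigma+O(D(N'))$ by Lemma~\ref{bundles}(iii).
\end{proof}

\section{Stacks}\label{sec:stacks}

A contraction of a clean matroid need not be clean.
In this section, we show that cleanness can be lost only a bounded number of times, provided that the matroid is well connected.
The definition of a stack, and the method of Lemma~\ref{stackdense}, are adapted from Geelen and Nelson~\cite{dhj} and Nelson~\cite{nelson}.
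We give full proofs because our connectivity hypothesis is different.

\begin{definition}
A \emph{stack} of height $h$ in $N$ is a chain $\emptyset=S_0\subseteq S_1\subseteq\dotsb\subseteq S_h$ of subsets of $E(N)$ such that $(N/S_{i-1})|S_i$ has a $U_{2,q+2}$-minor for each $i\in[h]$.
Its \emph{top} is $S_h$.
\end{definition}

If a minor of $N$ has a stack of height $h$, then so does $N$: add the contracted set to each $S_i$ with $i\ge1$.

\begin{lemma}\label{cleaning}
If $N\in\cM$ has no stack of height $h$, then there is a set $F$ with $r(F)\le h(L+1)$ such that $N/F$ is clean.
If $N$ is not clean, then $F$ can be chosen so that $N/F$ has no stack of height $h-1$.
\end{lemma}

\begin{proof}
While the matroid is not clean, contract a set of rank at most $L+1$ whose restriction has a $U_{2,q+2}$-minor.
The successive unions of these sets form a stack, so the process stops in fewer than $h$ steps. Let $F$ be the final union.
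If $F\ne\emptyset$, then $F$ followed by a stack of height $h-1$ in $N/F$ gives a stack of height $h$ in $N$.
\end{proof}

\begin{lemma}\label{stackbasics}
Let $(S_i)$ be a stack of height $h$ in $N$, with top $S$.
\begin{enumerate}
\item For each set $A$, the matroid $N/A$ has a stack of height at least $h-\sqcap(A,S)$ whose top is contained in $S$.
\item For some $K\subseteq S$, the chain $(S_i)$ is a stack in $N/K$, and $r_{N/K}(S)=2h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $r(A\mid S_i)$ is non-increasing, and falls by $\sqcap(A,S)$ in total.
If $r(A\mid S_i)=r(A\mid S_{i-1})$, then $A$ is skew to $S_i$ over $S_{i-1}$, so contracting $A$ does not change $(N/S_{i-1})|S_i$.
The sets $S_i$ with this property give the stack in (i).

For (ii), choose $K_i\subseteq S_i$, independent over $S_{i-1}$, such that $(N/(S_{i-1}\cup K_i))|S_i$ has rank two and has a $U_{2,q+2}$-restriction.
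As $K_{i+1}\cup\dotsb\cup K_h$ is independent over $S_i$, the set $K=\bigcup_iK_i$ is as required.
\end{proof}

Let $\beta=q^{1/(2k)}$.
We say that a non-empty matroid $N$ is \emph{spread} if, for each $j\ge1$, the set $E(N)$ is not the union of fewer than $\beta^j$ flats of codimension at least $j$.
Each flat of $N/A$ is a flat of $N$ of the same codimension, so contractions of spread matroids are spread.
A spread matroid $N$ satisfies $\tau_a(N)\ge\beta^{r(N)-a}$.

\begin{lemma}\label{getpg}
For each real $\mu>1$ and integer $R\ge2$, there exists $\lambda$ such that every $N\in\cM$ with $\tau_a(N)\ge\lambda\mu^{r(N)}$ has a $\PG(R-1,q_1)$-minor for some prime power $q_1$ with $\mu<q_1\le q$.
\end{lemma}

\begin{proof}
We have $\tau_a(\PG(R-1,q_1))\ge q_1^{R-1-a}$.
So, increasing $R$ if necessary, we may assume that $\PG(R-1,q_1)\notin\cM$ for all $q_1>q$.
Now apply Theorem~\ref{growth} to the class of members of $\cM$ that have no $\PG(R-1,q_1)$-minor with $q_1>\mu$.
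In both outcomes, $\tau_a(N)/\mu^{r(N)}$ is bounded on this class.
\end{proof}

\begin{lemma}\label{stackdense}
For each prime power $q_0$ and positive integer $g$, there exist $h$ and $R$ with the following property.
If $N\in\cM$ is spread, $S$ is the top of a stack of height $h$ in $N$, and $N/S$ has a $\PG(R-1,q_0)$-minor, then $N$ has a minor $P$ with $|E(P)|\le q^R$ and $\tau_a(P)\ge q_0^{r(P)+g-2a-1}$.
\end{lemma}

\begin{proof}
Choose $j$ with $\beta^j>2$.
Let $H=g(2a+3)$, let $h=H+j+a$, and let $R_1=2h+j$.
We take $R\ge R_1$ to be sufficiently large.
We repeatedly replace $N$ by a contraction, which remains spread.

\begin{sublemma}\label{spanning}
We may assume that $N$ has a stack of height $H$ and a spanning set $G$ with $N|G\cong\PG(R_1-1,q_1)$, where $q_0\le q_1\le q$.
\end{sublemma}

\begin{proof}
By Lemma~\ref{stackbasics}(ii), we may assume that $r(S)=2h$.
After contracting a set that is independent over $S$, we may assume that $(N/S)|G_0\cong\PG(R-1,q_0)$ for some set $G_0$.
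Let $B$ be a basis of $G_0$ over $S$.
Then $r(G_0\mid B)\le2h$, so there is a set $G_1\subseteq G_0$ with $r(G_1\mid B)\le a$ and $|G_1|\ge|G_0|/(\alpha q^{2h})$.
Now $r(G_1\cup B)\le R+a$, and therefore
\[
\sqcap(G_1,S)\le\sqcap(G_1\cup B,S)=r(G_1\cup B)-R\le a.
\]
A set of rank at most $a$ contains at most $q_0^a$ elements of $G_0$, so $\tau_a(N|G_1)\ge q_0^{R-1-a}/(\alpha q^{2h})$.
As $R$ is large, Lemma~\ref{getpg} with $\mu=q_0-\frac12$ shows that $N|G_1$ has a $\PG(R_1-1,q_1)$-minor, where $q_0\le q_1\le q$.
Contract a subset of $G_1$ so that this minor becomes a restriction $N|G$.
By Lemma~\ref{stackbasics}(i), the set $S$ still contains a stack of height $h-a$.

Contracting an element outside $\cl(S)\cup\cl(G)$ changes neither $N|S$ nor $N|G$, so we may assume that $E(N)=\cl(S)\cup\cl(G)$.
The codimension of $\cl(S)$ is at least $R_1-2h=j$.
Since $N$ is spread, $\cl(G)$ has codimension less than $j$.
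Contracting a basis of $N/G$ now makes $G$ spanning, and leaves a stack of height $H$.
\end{proof}

Call a flat of $N|G$ \emph{small} if its rank is at most $2a+1$.

\begin{sublemma}\label{half}
There is an independent set $F$ with $|F|=g$ such that $r(U\mid F)\ge r(U)/2$ for every small flat $U$.
\end{sublemma}

\begin{proof}
The empty set satisfies the inequalities.
Suppose that an independent set $F$ with $|F|<g$ satisfies them; we extend it by one element.
Start with $W=\emptyset$.
While some small flat $U$ is not skew to $F$ over $W$, replace $W$ by $\cl_{N|G}(W\cup U)$.
Each step decreases $r(F\mid W)$.
So we obtain a flat $W$ of $N|G$ with $r(W)\le(2a+1)|F|$ such that $r(U\mid W\cup F)=r(U\mid W)$ for all small $U$.

By Lemma~\ref{stackbasics}(i), the matroid $N_1=N/(W\cup F)$ has a stack $(T_i)$ of height greater than $|F|$.
Suppose that every point of $N_1$ contains an element of $G$.
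Then we may take each $T_i\subseteq G$.
The matroid $(N/(W\cup T_{i-1}))|T_i$ is $\GF(q_1)$-representable, so it has no $U_{2,q+2}$-minor, and hence is changed by contracting $F$.
Thus $r(F\mid W\cup T_i)<r(F\mid W\cup T_{i-1})$ for each $i$, which is impossible.
So some point of $N_1$ avoids $G$. Let $e$ be an element of this point.

Then $F\cup\{e\}$ is independent. Let $U$ be a small flat.
If $e\notin\cl(U\cup F)$, then $r(U\mid F\cup\{e\})=r(U\mid F)$.
Otherwise, $U$ spans $e$ in $N_1$, so $d=r(U\mid W\cup F)\ge2$.
Let $U_0=U\cap W$.
Flats of a projective geometry are modular, so $r(U)=r(U_0)+r(U\mid W)=r(U_0)+d$.
Hence
\[
r(U\mid F\cup\{e\})=r(U_0\mid F)+r(U\mid U_0\cup F)-1\ge\tfrac12r(U_0)+d-1\ge\tfrac12r(U).\qedhere
\]
\end{proof}

Let $P=(N/F)|G$, so $r(P)=R_1-g$ and $|E(P)|\le q^R$.
By \ref{half}, a set of rank at most $a$ in $P$ has rank at most $2a$ in $N$, and so has at most $q_1^{2a}$ elements.
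Thus $\tau_a(P)\ge q_1^{R_1-1-2a}\ge q_0^{r(P)+g-2a-1}$.
\end{proof}

\begin{lemma}\label{nostack}
There exists $h$ such that no spread member of $\cM$ has a stack of height $h$.
\end{lemma}

\begin{proof}
Suppose not.
Let $\cM'$ be the class of matroids $P$ such that, for every $h$, there is a spread $N\in\cM$, and a stack of height $h$ in $N$ with top $S$, for which $N/S$ has a $P$-minor.
Then $\cM'$ is a minor-closed subclass of $\cM$.
Initial segments of stacks are stacks, so it suffices to check the condition for infinitely many $h$.

Fix $R\ge2$.
For any $h$, take a spread $N\in\cM$ with a stack $(S_i)$ of height much greater than $h$.
Then $N/S_h$ is spread and has large rank.
By Lemma~\ref{getpg} with $\mu=\sqrt\beta$, it has a $\PG(R-1,q_1)$-minor for some $q_1\le q$.
One value of $q_1$ occurs for infinitely many $h$.
So $\cM'$ contains projective geometries of every rank.
By Theorem~\ref{growth}, there are a prime power $q_0$ and a constant $c$ such that $\cM'$ contains all $\GF(q_0)$-representable matroids, and $\tau_a(P)\le cq_0^{r(P)}$ for all $P\in\cM'$.

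Choose $g$ with $q_0^{g-2a-1}>c$, and let $h$ and $R$ be given by Lemma~\ref{stackdense}.
For each $h'$, there is a spread $N\in\cM$ with a stack $(S_i)$ of height $h'+h$ such that $N/S_{h'+h}$ has a $\PG(R-1,q_0)$-minor.
By Lemma~\ref{stackdense}, $N/S_{h'}$ has a minor $P$ with $|E(P)|\le q^R$ and $\tau_a(P)>cq_0^{r(P)}$.
Up to isomorphism, one such $P$ occurs for infinitely many $h'$.
Then $P\in\cM'$, a contradiction.
\end{proof}

\section{Echidnas in dense matroids}\label{sec:main}

In this section, we prove the main results.
We first show that a clean matroid with no high stack has as many cyclic $2k$-tuples as a random restriction of a projective geometry of the same size and rank.

\begin{lemma}\label{count}
Let $N$ be a simple clean matroid with $m$ elements and rank $n$. If $N$ has no stack of height $h$, then $z(N)\gtrsim_hm^{2k}/q^n$.
\end{lemma}

\begin{proof}
We use induction on $h$; the case $h=0$ is vacuous.
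As $z(N)\ge m^k$, we may assume that $m$ is larger than any given constant depending on $h$.
Write $z(N)=m^k\theta_0^{2k-2}$, so $\theta_0\ge1$.

By Lemmas~\ref{degenerate} and~\ref{lift}, there is a constant $K\ge1$ with the following property.
If $N'$ is non-empty, simple and clean, has at most $m$ elements, and satisfies $z(N')\le m^k\theta^{2k-2}$ with $\theta\ge1$, then, for all $e\in E(N')$,
\begin{equation}\label{step}
z_3(N')\le Km^{3/2}\theta
\quad\text{and}\quad
z(N'/e)\le q(1+K/\theta)^2m^k\theta^{2k-2}.
\end{equation}
Define $\theta_{i+1}^{2k-2}=q(1+K/\theta_i)^2\theta_i^{2k-2}$.
Then $\theta_{i+1}\ge q^{1/(2k-2)}\theta_i$, so $\prod_i(1+K/\theta_i)$ is bounded.
Therefore
\begin{equation}\label{thetas}
m^k\theta_i^{2k-2}\lesssim q^iz(N)\quad\text{for all }i.
\end{equation}
Also, there is a constant $\eta>0$ such that $3K\sqrt m\,(\theta_0+\dotsb+\theta_i)\le m/2$ whenever $\theta_i\le\eta\sqrt m$.

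Starting with $N_0=N$, we construct simple minors $N_i$ of rank $n-i$ such that
\[
z(N_i)\le m^k\theta_i^{2k-2}
\quad\text{and}\quad
|E(N_i)|\ge m-3K\sqrt m\,(\theta_0+\dotsb+\theta_{i-1})\ge m/2.
\]
Suppose that $N_i$ is clean and $\theta_i\le\eta\sqrt m$.
By \eqref{step}, some element $e$ is the first entry of at most $2K\sqrt m\,\theta_i$ cyclic $3$-tuples of $N_i$.
Let $N_{i+1}=\si(N_i/e)$.
Each element other than $e$ that is deleted in this simplification lies in a triangle with $e$.
So at most $3K\sqrt m\,\theta_i$ elements are lost, and, by \eqref{step}, $N_{i+1}$ has the required properties.
As $\theta_i\to\infty$, the construction stops in one of two ways.

First, suppose that we reach a clean $N_i$ with $\theta_i>\eta\sqrt m$.
Then \eqref{thetas} gives $q^iz(N)\gtrsim m^{2k-1}$, while \eqref{flatsize} gives $q^{n-i}\gtrsim m$.
Multiplying, we obtain the result.

Now suppose that $N_i$ is clean but $N_{i+1}$ is not.
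By Lemma~\ref{cleaning}, there is a set $F$ of rank $O_h(1)$ in $N_i$ such that $N''=\si(N_i/F)$ is clean and has no stack of height $h-1$.
By \eqref{flatsize}, the set of loops and each parallel class of $N_i/F$ have size $O_h(1)$, so $|E(N'')|\gtrsim_hm$.
By induction, Lemma~\ref{cs}, and \eqref{thetas},
\[
m^{2k}/q^{n-i}\lesssim_hz(N'')\le z(N_i/F)\lesssim_hz(N_i)\lesssim q^iz(N).\qedhere
\]
\end{proof}

To make a matroid clean we must contract a set of bounded rank. Undoing this contraction is where values $t>2$ arise, much as lifts raise $t$ in \cite[Section~6]{spikes}.

\begin{lemma}\label{uncontract}
For all $\rho\ge0$ and $p\ge a+1$, there exists $p'$ such that the following holds.
If $M\in\cM$, $r(F)\le\rho$, and $M/F$ has a $(2,k)$-echidna of order $p'$, then $M$ has a $(t,k)$-echidna of order $p$ for some $t$ with $2\le t\le a+1$.
\end{lemma}

\begin{proof}
Let $Z_1,\dotsc,Z_{p'}$ be the spines. Pick $x_i\in Z_i$, and let $K=\bigcup_i(Z_i-x_i)$.
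For each non-empty $I\subseteq[p']$, the set $K$ is independent, and $\bigcup_{l\notin I}(Z_l-x_l)$ is independent over $F\cup\bigcup_{i\in I}Z_i$.
So the nullity of $\bigcup_{i\in I}Z_i$ in $M$ equals that of $\{x_i:i\in I\}$ in $M/K$.

The $x_i$ are parallel non-loops in $M/(K\cup F)$.
Hence, in $M/K$, they are non-loops and have rank at most $\rho+1$, so at least $p'/(\alpha q^{\rho+1})$ of them lie in a set of rank at most $a$.
If $p'$ is large enough, then Ramsey's Theorem~\cite{ramsey} gives $p$ of these elements such that, for each $s\le a$, their $s$-subsets are all independent or all dependent in $M/K$.
They form a $U_{t-1,p}$-restriction of $M/K$, where $2\le t\le a+1$.

Consider the corresponding $p$ spines in $M$.
Their union has nullity $p-t+1$, so it has rank $p(k-1)+t-1$.
Any $t-1$ of them have independent union, and any $t$ of them contain a unique circuit $C$, which must meet all $t$.
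If $Z_i$ is one of these $t$ spines, then $Z_i$ is a circuit over the union of $F$ and the other $t-1$.
Since $C\cap Z_i$ is dependent over this union, $Z_i\subseteq C$.
Thus $C$ is the union of the $t$ spines.
\end{proof}

The following theorem contains Theorem~\ref{mainthm}.

\begin{theorem}\label{mainrestated}
For each $p\ge a+1$, there exists $C$ such that every $M\in\cM$ with $\tau_a(M)\ge Cq^{r(M)/k}$ satisfies the following.
\begin{enumerate}
\item $M$ has a $(t,k)$-echidna of order $p$, for some $t$ with $2\le t\le a+1$.
\item If $a=1$ and $M$ is simple, then the number of $2k$-element circuits of $M$ is $\gtrsim|E(M)|^{2k}/q^{r(M)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a restriction $M_1$ of $M$ that maximises $\tau_a(M_1)^{2k}/q^{r(M_1)}$, and let $\omega=\tau_a(M_1)$.
As $\omega\le\tau_a(M)$, we have
\begin{equation}\label{omega}
\frac{\omega^{2k}}{q^{r(M_1)}}\ge\frac{\tau_a(M)^{2k}}{q^{r(M)}}
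\quad\text{and}\quad
\frac{\omega^k}{q^{r(M_1)}}\ge C^k .
\end{equation}
By maximality, each flat of $M_1$ of codimension at least $j$ is covered by at most $\beta^{-j}\omega$ sets of rank at most $a$.
So $M_1$ is spread.
By Lemma~\ref{nostack}, it has no stack of height $h$, for some $h=O(1)$.
By Lemma~\ref{cleaning}, there is a set $F$ of rank $O(1)$ such that $N=\si(M_1/F)$ is clean.

Let $m=|E(N)|$.
The set $E(M_1)$ is covered by $\max(1,m)$ flats of rank at most $r(F)+1$, and $\omega\ge C$.
So, if $C$ is large, then $m\gtrsim\omega$.
By Lemma~\ref{count},
\begin{equation}\label{zN}
z(N)\gtrsim m^{2k}/q^{r(M_1)}.
\end{equation}
Write $z(N)=m^k\theta^{2k-2}$.
By \eqref{omega} and \eqref{zN}, $\theta^{2k-2}\gtrsim C^k$, and by Lemma~\ref{degenerate}, $D(N)\lesssim z(N)/\theta^2$.
Thus $c(N)/D(N)$ can be made as large as we like by increasing $C$.
By Lemma~\ref{inechidna}, $N$ then has a $(2,k)$-echidna of the order required in Lemma~\ref{uncontract}, and (i) follows.

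For (ii), the matroid $M_1$ is simple and tame, and has $\omega$ elements.
By Lemma~\ref{cs} and \eqref{zN},
\[
z(M_1)\gtrsim z(M_1/F)\ge z(N)\gtrsim\omega^{2k}/q^{r(M_1)}.
\]
So $z(M_1)/\omega^k\gtrsim C^k$, and Lemma~\ref{degenerate} gives $D(M_1)\le z(M_1)/2$ when $C$ is large.
Hence $M_1$ has at least $z(M_1)/(2\cdot(2k)!)$ circuits of size $2k$, and (ii) follows from \eqref{omega}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{evenintro}]
Apply Theorem~\ref{growth}, with $a=1$, to the class of matroids with no $U_{2,\ell+2}$-minor.
If this class contains all $\GF(q_0)$-representable matroids, then $q_0\le\ell$, so $q_0\le q$.
Hence the class is contained in $\cM$ for some $\alpha$, and Theorem~\ref{mainrestated}(ii) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{girth}]
Such a matroid $M$ has no $(t,k)$-echidna with $t\le a+1$.
Each set of rank at most $a$ is independent, so $|E(M)|\le a\,\tau_a(M)$.
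Now apply Theorem~\ref{mainthm}.
\end{proof}

\section{Constructions}\label{sec:con}

In this section, we show how far the results can be improved.
We use the following theorem, which comes from the construction of BCH codes.

\begin{theorem}[Bose and Ray-Chaudhuri~\cite{bch}]\label{bch}
For positive integers $s$ and $k$ with $2^s>2k$, there is a binary matroid with $2^s-1$ elements, rank at most $sk$, and girth greater than $2k$.
\end{theorem}

Such a matroid has $\tau_a\ge(2^s-1)/2^a$.
It has no $(t,k)$-echidna of order $t+1$, for any $t\ge2$, since the symmetric difference of two of the circuits of such an echidna would be a dependent set of size $2k$.
So the exponent $1/k$ is best possible in Theorem~\ref{mainthm} when $q=2$, and in Theorem~\ref{evenintro} when $\ell=2$.

\subsection*{Lifts}
For a matroid $M_0$ with rank function $r_0$, let $\widehat M_0$ be the matroid on $E(M_0)$ with rank function $\min\{|X|,\,r_0(X)+a-1\}$.
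This is a Higgs lift of $M_0$~\cite{higgs}.
A set is dependent in $\widehat M_0$ if and only if its nullity in $M_0$ is at least $a$.
For a prime power $q$, let $\mathcal L_{a,q}$ be the class of minors of the matroids $\widehat M_0$ for which $M_0$ is $\GF(q)$-representable.

The difference between the rank functions of $\widehat M_0$ and $M_0$ is non-decreasing, and lies between $0$ and $a-1$.
So if $N$ and $N_0$ are corresponding minors of these matroids, then $0\le r_N(X)-r_{N_0}(X)\le a-1$ for all $X$.
In particular, each rank-one flat of $N_0$ has rank at most $a$ in $N$.
Thus $\tau_a(N)\le q^{r(N)}$ for all $N\in\mathcal L_{a,q}$, and our results apply to this class.

\begin{lemma}
Let $a\ge1$ and $k\ge2$.
There are matroids $M\in\mathcal L_{a,2}$, with $\tau_a(M)/2^{r(M)/k}$ arbitrarily large, that have no $(t,k)$-echidna of order $t+1$ with $t\le a$.
\end{lemma}

\begin{proof}
Let $M_0$ be given by Theorem~\ref{bch} with $\lceil k/2\rceil$ in place of $k$, and let $M=\widehat M_0$.
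Then $\tau_a(M)\ge(2^s-1)/2^a$ and $r(M)\le s\lceil k/2\rceil+a-1$, so the ratio tends to infinity with $s$.

Suppose that $M$ has a $(t,k)$-echidna of order $t+1$.
In $M_0$, any $t$ spines have nullity $a$, and all $t+1$ have nullity $a+1$.
So each spine has nullity at most one over any union of other spines.
Each spine is independent in $M_0$, as the girth exceeds $k$.
Thus $t$ spines have nullity at most $t-1$, and so $t\ge a+1$.
\end{proof}

\begin{lemma}\label{random}
Let $g>a\ge1$, and let $q$ be a prime power.
There exists $c>0$ such that, for all large $n$, the class $\mathcal L_{a,q}$ contains a matroid of rank at most $n+a-1$ and girth greater than $g$ with at least $cq^{an/(g-1)}$ elements.
\end{lemma}

\begin{proof}
Choose $m$ vectors independently and uniformly from $\GF(q)^n$.
The expected number of $g$-subsets of nullity at least $a$ is at most $m^g\binom ga(q^g/q^n)^a$.
This is at most $m/2$ when $m$ is a sufficiently small constant multiple of $q^{an/(g-1)}$.
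Fix an outcome with at most $m/2$ such subsets, and delete an element from each to obtain $M_0$.
Then every $g$-subset of $\widehat M_0$ is independent.
\end{proof}

Taking $g=(a+1)k$ shows that the exponent $1/k$ in Corollary~\ref{girth} cannot be replaced by $a/((a+1)k)$.
Taking $a=2$ and $g=2k$ shows that Theorem~\ref{evenintro} does not carry over unchanged once a rank-three uniform matroid is excluded in place of a line.

\end{document}
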